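\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts}

\newcommand{\aL}{\mathfrak{a}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Opp}{\mathrm{Opp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rand}{\partial X}
\newcommand{\regrand}{\partial X^{reg}}
\newcommand{\Lim}{L_\Gamma}
\newcommand{\reglim}{L_\Gamma^{reg}}
\newcommand{\prf}{\noindent{\sl Proof.\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{satz}{\bf Theorem}
\newtheorem{df}{\sc Definition}[section]
\newtheorem{thr}[df]{\bf Theorem}
\newtheorem{lem}[df]{\sc Lemma}
\newtheorem{prp}[df]{\sc Proposition}

\title{\sc A Short Proof of Link's Theorems on Limit Sets in Higher Rank Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

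\begin{document}
\maketitle

\begin{abstract}
G.~Link described the limit set of a nonelementary discrete isometry group of a symmetric space of noncompact type. Its regular part is the product of a minimal subset of the Furstenberg boundary with a set of directions, and every limit direction is approximated by translation directions of regular axial isometries. We derive these results, under the original hypothesis, from one conjugation identity and Brouwer's fixed point theorem. The proof includes the singular directions: we show that a single regular axial element forces the regular limit points to be dense in the limit set.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a symmetric space of noncompact type with base point $o$ and geometric boundary $\rand$, and $G$ is the identity component of its isometry group. Each point of $\rand$ has a direction, which is a unit vector in a closed Weyl chamber. If the direction lies in the open chamber, the point is called regular, and it is determined by its direction together with a flag, that is, a point of the Furstenberg boundary.

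Our aim is a short proof of the main results of G.~Link \cite{L} on the limit set $\Lim=\overline{\Gamma o}\cap\rand$ of a discrete group $\Gamma\subset G$. Write $\reglim$ for the set of regular limit points, $K_\Gamma$ and $P_\Gamma^{reg}$ for the sets of their flags and their directions, and $P_\Gamma$ for the set of directions of all limit points. Link calls $\Gamma$ nonelementary if $K_\Gamma\ne\emptyset$ and if, given two flags in $K_\Gamma$, some $\Gamma$-translate of the first is opposite to the second.

\begin{satz}\label{A}
For a nonelementary discrete group $\Gamma\subset G$, the set $K_\Gamma$ is closed and $\Gamma$ acts minimally on it.
\end{satz}
\begin{satz}\label{B}
For a nonelementary discrete group $\Gamma\subset G$ we have $\reglim=K_\Gamma\times P_\Gamma^{reg}$.
\end{satz}
The third result concerns the set $\ell_\Gamma$ of normalised translation vectors of regular axial elements of $\Gamma$.
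\begin{satz}\label{C}
For a nonelementary discrete group $\Gamma\subset G$, the attractive fixed points of its regular axial elements are dense in $\Lim$, and $P_\Gamma=\overline{\ell_\Gamma}$.
\end{satz}

For Zariski dense groups this description is due to Y.~Benoist \cite{B}, whose treatment of the limit cone uses proximal representations and the theorem of Abels, Margulis and Soifer \cite{AMS}. The proof in \cite{L} starts from a closing theorem of P.~Eberlein \cite[Proposition~4.5.14]{E}. It continues with contraction estimates for Riemannian metrics on the big Bruhat cells, the dynamics of powers of a sequence of axial isometries, and directional distances built from Busemann functions. We use none of these tools. Apart from Brouwer's theorem, we need only the Cartan, Iwasawa and Bruhat decompositions and the elementary geometry of $X$.

Several of our ingredients are known, and we prove them here because each takes only a few lines. Lemma~\ref{key} combines the comparison of the Iwasawa cocycle with the Cartan projection (see \cite{Q}) and the contraction property of regular sequences (see \cite[\S3]{B}, \cite{KLP}). Both are read off from the identity~(\ref{identity}). Kapovich, Leeb and Porti \cite[Proposition~5.34]{KLP} deduce minimality from contraction when every orbit of flags meets every big cell. Our proof of Theorems~\ref{A} and~\ref{B} is that argument, restricted to $K_\Gamma$ and with the direction carried along. Producing axial isometries from fixed points at infinity is classical in rank one, and Proposition~\ref{closing} is the analogue of \cite[Lemma~III.3.2]{Ba}.

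The main gain is in Theorem~\ref{C}, which also involves singular limit points. The arXiv version of \cite{L} approximates regular limit points only, and then uses without proof that $P_\Gamma^{reg}$ is dense in $P_\Gamma$. (For products of rank one Hadamard spaces, singular directions are covered by \cite[Theorem~D]{L2}.) Proposition~\ref{regularise} supplies this step. As in Benoist's work, we change a direction by multiplying with powers of a regular axial element $h$. However, we insert no further group elements to obtain general position. Every flag is already opposite to one of the finitely many fixed flags of $h$, and it does not matter which one. We have not found this argument in the literature.

Section~2 fixes the notation. Section~3 contains three statements about sequences in $G$, and in section~4 we apply them to $\Gamma$.

\section{Preliminaries}

The structure theory recalled in this section can be found in \cite[chapters~V, VI and IX]{He} and \cite[chapters~1 and 2]{E}.

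\subsection{Cartan and Iwasawa decomposition}

Let $K$ be the stabiliser of $o$ and $\gL=\kL\oplus\pL$ the corresponding splitting of the Lie algebra of $G$, so that $\pL=T_oX$. Choose a maximal abelian subspace $\aL\subset\pL$ and an open Weyl chamber $\aL^+$, and let $\aL_1^+$ be the set of unit vectors in $\aL^+$. We write $\Sigma$ for the roots, $\Sigma^+$ for the positive roots, $A=e^{\aL}$ and $N^\pm=\exp\sum_{\alpha\in\Sigma^+}\gL_{\pm\alpha}$. Let $M$ be the centraliser of $\aL$ in $K$, and let $W$ be the Weyl group, with representatives $m_w\in K$. The element $w_*\in W$ maps $\aL^+$ to $-\aL^+$, so $\iota=-w_*$ preserves $\aL^+$.

By the Cartan decomposition, each $g\in G$ has the form $ke^{H(g)}l^{-1}$ with $k,l\in K$ and a unique $H(g)\in\overline{\aL^+}$. We have $\|H(g)\|=d(o,go)$.

The Furstenberg boundary is the compact manifold $\F=G/MAN^+=K/M$, and its points are called {\sf flags}. The flags $z_w=m_wM$ are fixed by $MA$. We abbreviate $z_1=z_{\id}$ and $z_*=z_{w_*}$. The Iwasawa decomposition $G=KAN^+$ defines a continuous map $\beta:G\times\F\to\aL$ by $gk\in Ke^{\beta(g,kM)}N^+$. Directly from the definition,
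\begin{equation}\label{cocycle}
\beta(gg',z)=\beta(g,g'z)+\beta(g',z),\qquad \beta(k,z)=0,\qquad \beta(e^Lm,z_w)=w^{-1}L
\end{equation}
for $k\in K$, $L\in\aL$ and $m\in M$. Cutting $e^{H(g)}$ into factors $e^H$ with $\|H\|\le1$, on which $\beta$ is bounded, we obtain a constant $c$ with
\begin{equation}\label{growth}
\|\beta(g,z)\|\le c\,\big(1+d(o,go)\big)\qquad\mbox{for all } g\in G,\ z\in\F.
\end{equation}
Since $\beta(u,z_w)+\beta(u^{-1},uz_w)=0$ for $u\in G$, the element $h=ue^Lmu^{-1}$ satisfies
\begin{equation}\label{fixed}
h\,uz_w=uz_w\quad\mbox{and}\quad\beta(h,uz_w)=w^{-1}L\qquad\mbox{for all } w\in W.
\end{equation}

\subsection{The Bruhat decomposition}

We use the following form of the Bruhat decomposition: $\F=\bigcup_{w\in W}N^+z_w$, and $n\mapsto nz_1$ maps $N^-$ diffeomorphically onto an open subset of $\F$.

The stabiliser of $z_*$ is $MAN^-$, and that of the pair $(z_1,z_*)$ is $MA$. Two flags are {\sf opposite} if they form a $G$-translate of this pair. The relation is symmetric, because $m_{w_*}$ interchanges $z_1$ and $z_*$. If $\Opp(z)$ denotes the set of flags opposite to $z$, then $\Opp(lz_*)=lN^-z_1$ for $l\in K$. As $l\mapsto lz_*$ is an open map of $K$ onto $\F$, the opposite pairs form an open subset of $\F\times\F$.

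\begin{lem}\label{cover}
Let $u\in G$. Every flag is opposite to at least one of the flags $uz_w$, $w\in W$.
\end{lem}
\prf We may assume $u=\id$. Write the given flag as $z=nz_w$ with $n\in N^+$, and take $H\in\aL^+$. Then $e^{-tH}z=(e^{-tH}ne^{tH})z_w\to z_w$ as $t\to\infty$. The set $\Opp(z_{ww_*})$ is open, $A$-invariant and contains $z_w$, so it contains $z$.\qed

\subsection{The geometric boundary and axial isometries}\label{boundary}

For $z=kM\in\F$ and $H\in\overline{\aL_1^+}$ let $(z,H)\in\rand$ be the endpoint of the ray $ke^{tH}o$. When $\rand$ is identified with the unit sphere of $\pL$, this point is $\Ad(k)H$. Every boundary point has this form, and its {\sf direction} $H$ is a well-defined continuous function on $\rand$. The point is {\sf regular} if $H\in\aL_1^+$. These coordinates identify the set $\regrand$ of regular points homeomorphically with $\F\times\aL_1^+$. The action of $G$ is given by
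\begin{equation}\label{action}
g\,(z,H)=(gz,H).
\end{equation}
Indeed, if $gk=k'an$ is the Iwasawa decomposition, then the distance $d(gke^{tH}o,k'e^{tH}o)=d(ae^{-tH}ne^{tH}o,o)$ is bounded for $t\ge0$. Every unit speed geodesic has the form $ue^{tH}o$ with $u\in G$ and $H\in\overline{\aL_1^+}$, and by (\ref{action}) it runs from $(uz_*,\iota H)$ to $(uz_1,H)$.

An isometry $h\in G$ is {\sf axial} with {\sf translation vector} $L\in\overline{\aL^+}\setminus\{0\}$ if there is $u\in G$ with $hue^{tL}o=ue^{(t+1)L}o$ for all $t\in\RR$. As $n\to\infty$, the points $h^no$ then converge to the {\sf attractive fixed point}
\begin{equation}\label{attractive}
h^+=(uz_1,L/\|L\|).
\end{equation}
We call $h$ {\sf regular axial} if $L\in\aL^+$. In that case the pointwise stabiliser of the geodesic $e^{tL}o$ is $M$. Hence the regular axial isometries are exactly the elements $ue^Lmu^{-1}$ with $u\in G$, $L\in\aL^+$ and $m\in M$.

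\section{Sequences of isometries}

\subsection{Dynamics on the Furstenberg boundary}

\begin{df}
A sequence $(g_j)\subset G$ has {\sf poles} $(z^+,z^-)$ if we can write $g_j=k_je^{H(g_j)}l_j^{-1}$ with $k_j\to k$ and $l_j\to l$ in $K$, where $kz_1=z^+$ and $lz_*=z^-$.
\end{df}
By compactness of $K$, every sequence has a subsequence with poles. If $(g_j)$ has poles $(z^+,z^-)$, then $(g_j^{-1})$ has poles $(z^-,z^+)$, because
$$g_j^{-1}=(l_jm_{w_*})\,e^{\iota H(g_j)}\,(k_jm_{w_*})^{-1}.$$
If in addition $g_jo$ converges to a regular point $(z,H)$, then $\|H(g_j)\|\to\infty$ and $H(g_j)/\|H(g_j)\|\to H$. Therefore
\begin{equation}\label{poles}
z=z^+,\qquad g_j^{-1}o\to(z^-,\iota H)\in\regrand,\qquad \alpha(H(g_j))\to\infty\quad\mbox{for all }\alpha\in\Sigma^+.
\end{equation}

It will be important that part (a) of the next lemma requires no regularity.

\begin{lem}\label{key}
Let $(g_j)$ have poles $(z^+,z^-)$, and let $C\subset\Opp(z^-)$ be compact.
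\begin{enumerate}
\item[(a)] The vectors $\beta(g_j,z)-H(g_j)$ are bounded, uniformly in $j$ and $z\in C$.
\item[(b)] If $g_jo$ converges to a regular point, then $g_jz\to z^+$ uniformly for $z\in C$.
\end{enumerate}
\end{lem}
\prf Put $H_j=H(g_j)$. The compact set $l^{-1}C$ lies in the open set $N^-z_1$, so there is a compact set $Q\subset N^-$ with $l_j^{-1}C\subset Qz_1$ for all large $j$. For such $j$ and $z\in C$, write $z=l_jnz_1$ with $n\in Q$, and put $n'=e^{H_j}ne^{-H_j}$. Then
\begin{equation}\label{identity}
g_j\,l_j\,n=k_j\,n'\,e^{H_j}.
\end{equation}
For $\alpha\in\Sigma^+$, the map $\Ad(e^{H_j})$ multiplies $\gL_{-\alpha}$ by $e^{-\alpha(H_j)}\le1$. So $n'$ stays in a fixed compact set. Applying $\beta(\,\cdot\,,z_1)$ to (\ref{identity}) gives
$$\beta(g_j,z)+\beta(n,z_1)=\beta(n',z_1)+H_j,$$
which proves (a). In case (b) we have $n'\to\id$ uniformly, by (\ref{poles}). Letting both sides of (\ref{identity}) act on $z_1$ gives $g_jz=k_jn'z_1\to z^+$.\qed

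\subsection{Construction of axial isometries}

\begin{prp}\label{closing}
Suppose that $(g_j)$ has opposite poles and that $g_jo\to\xi\in\regrand$. Then $g_j$ is regular axial for large $j$, and $g_j^+\to\xi$.
\end{prp}
\prf Let $(z^+,z^-)$ be the poles, so that $\xi=(z^+,H)$ with $H\in\aL_1^+$. Choose closed coordinate balls $B^\pm\subset\F$ around $z^\pm$ such that $B^+\times B^-$ consists of opposite pairs. By Lemma~\ref{key}(b), applied to $(g_j)$ and $(g_j^{-1})$, we have $g_jB^+\subset B^+$ and $g_j^{-1}B^-\subset B^-$ for large $j$. Brouwer's theorem provides flags $z_j^\pm\in B^\pm$ fixed by $g_j$, and $z_j^+=g_jz_j^+\to z^+$ by uniform convergence.

These fixed flags are opposite, say $(z_j^+,z_j^-)=u_j(z_1,z_*)$. Hence $g_j=u_je^{L_j}m_ju_j^{-1}$ with $L_j\in\aL$ and $m_j\in M$. By (\ref{fixed}) and Lemma~\ref{key}(a),
$$L_j=\beta(g_j,z_j^+)=H(g_j)+O(1),$$
so $L_j/\|L_j\|\to H$. Thus $L_j\in\aL^+$ for large $j$, and $g_j^+=(z_j^+,L_j/\|L_j\|)\to\xi$.\qed

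\subsection{Construction of regular accumulation points}

\begin{prp}\label{regularise}
Let $h\in G$ be regular axial, and let $(g_j)\subset G$ satisfy $g_jo\to\xi\in\rand$. Then $\xi$ is a limit of regular boundary points lying in the closure of $\{g_jh^no\;|\;j,n\in\NN\}$.
\end{prp}
\prf Write $h=ue^Lmu^{-1}$ with $L\in\aL^+$ and $m\in M$, and put $d_j=d(o,g_jo)$. By (\ref{growth}) we may assume that the limits
$$b_w=\lim_{j\to\infty}\beta(g_j,uz_w)/d_j,\qquad w\in W,$$
exist. No root vanishes on $w^{-1}L$. Hence for all but finitely many $t>0$, no root vanishes on any of the vectors $b_w+t\,w^{-1}L$, $w\in W$.

Fix such a $t$, put $n_j=\lfloor td_j\rfloor$ and $f_j=g_jh^{n_j}$, and pass to a subsequence along which $(f_j)$ has poles $(z^+,z^-)$. By Lemma~\ref{cover}, some $uz_w$ is opposite to $z^-$. Now Lemma~\ref{key}(a), (\ref{cocycle}) and (\ref{fixed}) give
$$H(f_j)=\beta(f_j,uz_w)+O(1)=\beta(g_j,uz_w)+n_j\,w^{-1}L+O(1).$$
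So $H(f_j)/d_j$ converges to $V=b_w+t\,w^{-1}L$. This vector lies in $\overline{\aL^+}$ and no root vanishes on it. Therefore $V\in\aL^+$, and $f_jo$ converges to the regular point $\xi_t=(z^+,V/\|V\|)$.

Finally, with $D=d(o,ho)$ we have $d(g_jo,f_jo)\le tD\,d_j$. Since $X$ is nonpositively curved, $\exp_o^{-1}$ does not increase distances. So if $tD<1$, the angle at $o$ between $g_jo$ and $f_jo$ is at most $\arcsin(tD)$. The same bound holds for the angle between $\xi$ and $\xi_t$, and $t$ can be taken arbitrarily small.\qed

\section{Discrete isometry groups}

\subsection{Nonelementary groups}

The limit set $\Lim$ of a discrete group $\Gamma\subset G$ is compact and $\Gamma$-invariant. The sets $K_\Gamma\subset\F$ and $P_\Gamma^{reg}=P_\Gamma\cap\aL_1^+$ are the two projections of $\reglim\subset\F\times\aL_1^+$. By (\ref{action}), $K_\Gamma$ is $\Gamma$-invariant.

\begin{df}[\cite{L}]
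The group $\Gamma$ is {\sf nonelementary} if $K_\Gamma\ne\emptyset$ and $\Gamma y\cap\Opp(z)\ne\emptyset$ for all $y,z\in K_\Gamma$.
\end{df}
In \cite{L} the condition is phrased with the set $\mathrm{Vis}^B(\eta)$ of flags of those points which can be joined to $\eta=(z,H)\in\regrand$ by a geodesic. By the description of geodesics in section~\ref{boundary}, this set is $\Opp(z)$.

We will use the following consequence of (\ref{poles}) twice. For each $\xi=(z^+,H)\in\reglim$ there is a sequence $(\gamma_j)\subset\Gamma$ with poles $(z^+,z^-)$ such that
\begin{equation}\label{sequence}
\gamma_jo\to\xi,\qquad\gamma_j^{-1}o\to(z^-,\iota H),\qquad\mbox{and hence}\quad z^-\in K_\Gamma.
\end{equation}

\subsection{The structure of the limit set}

From now on $\Gamma$ is nonelementary. We begin with the first half of Theorem~\ref{C}.

\begin{thr}\label{dense}
The attractive fixed points of the regular axial elements of $\Gamma$ form a dense subset of $\Lim$.
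\end{thr}
\prf These points belong to $\Lim$, since $h^no\to h^+$. Let $\xi=(z^+,H)\in\reglim$ and take $(\gamma_j)$ as in (\ref{sequence}). Choose $\varphi\in\Gamma$ with $\varphi z^-\in\Opp(z^+)$ and put $h_j=\gamma_j\varphi^{-1}$. Then $h_jo\to\xi$, as $d(h_jo,\gamma_jo)$ is constant, and $h_j^{-1}o\to(\varphi z^-,\iota H)$. By (\ref{poles}), a subsequence of $(h_j)$ has the opposite poles $(z^+,\varphi z^-)$. Proposition~\ref{closing} shows that its terms are eventually regular axial, with $h_j^+\to\xi$.

This deals with the regular limit points. As $\reglim\ne\emptyset$, it also shows that $\Gamma$ contains a regular axial element. Hence $\reglim$ is dense in $\Lim$ by Proposition~\ref{regularise}.\qed

Theorems~\ref{A} and~\ref{B} are proved together.

\begin{thr}
We have $\overline{\Gamma y}=K_\Gamma$ for every $y\in K_\Gamma$, and $\reglim=K_\Gamma\times P_\Gamma^{reg}$.
\end{thr}
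\prf Let $(y,H')\in\reglim$. Given $z^+\in K_\Gamma$, take a regular limit point with flag $z^+$ and a sequence $(\gamma_j)$ as in (\ref{sequence}). Choose $\varphi\in\Gamma$ with $\varphi y\in\Opp(z^-)$. Then $\gamma_j\varphi y\to z^+$ by Lemma~\ref{key}(b), so $K_\Gamma\subset\overline{\Gamma y}$. Since $\Lim$ is closed and invariant, (\ref{action}) yields
$$K_\Gamma\times\{H'\}\ \subset\ \overline{\Gamma y}\times\{H'\}\ \subset\ \reglim.$$
Projecting to $\F$ gives $\overline{\Gamma y}=K_\Gamma$. Letting $(y,H')$ vary gives $K_\Gamma\times P_\Gamma^{reg}\subset\reglim$, and the reverse inclusion holds by definition.\qed

It remains to prove the second half of Theorem~\ref{C}.

\begin{thr}
We have $P_\Gamma=\overline{\ell_\Gamma}$.
\end{thr}
\prf The direction is a continuous map of the compact set $\Lim$ onto $P_\Gamma$. By (\ref{attractive}), it maps the dense subset of Theorem~\ref{dense} onto $\ell_\Gamma$.\qed

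Since $h^+\in\Lim$ for every axial $h\in\Gamma$, the last theorem remains true if $\ell_\Gamma$ is formed from all axial elements, as in the introduction of \cite{L}.

\end{document}
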